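\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}

\title{The Online List Edge-Coloring Conjecture for\\
Almost All Multigraphs of Each Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-regular multigraph can be edge-colored from lists of size $k$,
even online, when a certain signed count of its one-factorizations is
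nonzero.  This count has been controlled for special graphs and for
degrees close to a prime.  We show that it is almost never zero.  For
each even $n$, the proportion of $k$-regular $k$-edge-colorable
multigraphs on $n$ vertices for which it vanishes tends to $0$ as
$k\to\infty$.  Thus the online List Edge-Coloring Conjecture holds for
almost all of them.  The same is true on every face of the matching
polytope, and among all multigraphs of given order and chromatic index.
Moreover, every multigraph satisfies the online conjecture after its
edges are multiplied by $m$, for a set of integers $m$ with bounded
gaps.  The density results come from a general theorem: almost all
admissible coefficients of a high power of an integral Laurent
polynomial are nonzero.
\end{abstract}

\section{Introduction}

All multigraphs in this paper are loopless.  Write $\chi'(G)$ for the
chromatic index of $G$, and $\chi'_\ell(G)$ for the smallest list size
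that guarantees a proper coloring of the edges from their lists.
According to the List Edge-Coloring Conjecture, the two numbers always
agree.  This is known for bipartite multigraphs \cite{Galvin}, for
regular planar multigraphs of class $1$ \cite{EG}, and for complete
graphs of odd order \cite{HJ}.  Kahn proved that
$\chi'_\ell(G)=(1+o(1))\chi'(G)$ in general \cite{Kahn}.

The online form of the conjecture concerns a game.  Every edge starts
with $k$ tokens.  Lister repeatedly selects a nonempty set of uncolored
edges and takes a token from each of them, and Painter replies by
coloring a matching inside that set.  Painter loses if an edge is left
uncolored with no tokens.  Let $\chi'_{\mathrm P}(G)$ be the smallest
$k$ for which Painter can color all the edges.  Also let $\AT'(G)$ be
the smallest $k$ for which the polynomial
\[
 \prod_{\substack{e<e'\\ e,e'\text{ adjacent}}}(z_e-z_{e'})
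\]
contains a monomial whose exponents are all less than $k$.  Schauz's
online version \cite{SchauzAT} of the Alon--Tarsi theorem \cite{AT}
gives the last inequality in
\[
 \chi'(G)\le\chi'_\ell(G)\le\chi'_{\mathrm P}(G)\le\AT'(G).
 \tag{1.1}
\]
The online conjecture asserts that $\chi'_{\mathrm P}(G)=\chi'(G)$.

The decisive case is that of a $k$-regular $k$-edge-colorable
multigraph, because every $k$-edge-colorable multigraph lies inside one.
Identify a multigraph on $\{1,\ldots,n\}$ with its vector
$\mu=(\mu_{uv})_{u<v}$ of edge multiplicities.  For even $n$, let $X$ be
the skew-symmetric matrix with entries $x_{uv}$ above the diagonal.  For
a $k$-regular multigraph $G=\mu$, put
\[
 \Theta(G)=[x^\mu]\Pf(X)^k .
\]
This integer counts the ordered decompositions of $\mu$ into $k$ perfect
matchings, each with a sign.  If it is nonzero, all four numbers in
(1.1) equal $k$.  The difficulty is to rule out cancellation.

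Earlier results do so for special graphs or special degrees.  In a
planar multigraph all terms have the same sign \cite{EG}.  Glynn's
congruence handles bipartite multigraphs of degree $p-1$, where $p$ is
an odd prime \cite{Glynn}.  Schauz treated $K_{p+1}$
\cite{SchauzPrime}.  Jafari recently treated $K_{p-1}$ and $K_{2p}$,
together with some of their regular subgraphs \cite{Jafari}.  Our main
result has no condition on the underlying graph and no arithmetic
condition on the degree.

\begin{theorem}\label{thm:regular}
Fix a graph $H$ that has a perfect matching.  Consider the $k$-regular
$k$-edge-colorable multigraphs $G$ on $V(H)$ whose edges are all parallel
to edges of $H$.  As $k\to\infty$, the proportion of them with
$\Theta(G)\ne0$, and hence with
\[
 \chi'(G)=\chi'_\ell(G)=\chi'_{\mathrm P}(G)=\AT'(G)=k,
\]
tends to $1$.
\end{theorem}

Taking $H=K_n$ covers all regular class $1$ multigraphs of order $n$.
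Regularity can also be dropped.

\begin{theorem}\label{thm:all}
Fix $n\ge2$.  Among the multigraphs on $\{1,\ldots,n\}$ with chromatic
index $k$, the proportion for which equality holds throughout
\textup{(1.1)} tends to $1$ as $k\to\infty$.
\end{theorem}

The third result applies to every multigraph.  Let $mG$ be obtained from
$G$ by replacing each edge with $m$ parallel edges.

\begin{theorem}\label{thm:multiples}
For every multigraph $G$ with an edge there is a constant $C$ such that
any $C$ consecutive positive integers include an $m$ with
\[
 \chi'(mG)=\chi'_\ell(mG)=\chi'_{\mathrm P}(mG)=\AT'(mG).
\]
\end{theorem}

Alon, Tuza and Voigt proved that every graph attains its fractional
chromatic number in list coloring by sets of colors \cite{ATV}.
Gutowski showed that the online analogue can fail \cite{Gutowski}.
Theorem~\ref{thm:multiples} shows that it never fails for a line graph.

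The two density theorems are instances of one statement about
polynomials.  Let $f$ be a nonzero Laurent polynomial with set of
exponents $\mathcal A$ and Newton polytope
$P=\operatorname{conv}\mathcal A$.  Let $\Lambda$ be the lattice
generated by the differences of elements of $\mathcal A$, and fix
$\alpha\in\mathcal A$.  Every exponent of $f^k$ lies in
\[
 \Omega_k(f)=kP\cap(k\alpha+\Lambda).
\]

\begin{theorem}\label{thm:powers}
If $f$ has integer coefficients, then the proportion of
$\nu\in\Omega_k(f)$ with $[x^\nu]f^k=0$ tends to $0$ as $k\to\infty$.
\end{theorem}

The proof has two halves.  The arithmetic half finds a nonzero
coefficient in every residue class and in every part of $kP$.  It starts
from the theorem of Duistermaat and van der Kallen on constant terms
\cite{DvdK} and uses the Frobenius identity, with a prime chosen
according to $k$.  The combinatorial half shows that a positive density
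of zeros would force an entire residue class to vanish on a box of side
proportional to $k$.  Here we combine linear recurrences with the
multidimensional Szemer\'edi theorem.  This pairing is due, for
sequences in one variable, to B\'ezivin \cite{Bezivin}.

These results do not settle the conjecture, nor its online form for
$K_n$ at a general even $n$.  In the density theorems the order is
fixed, so the multiplicities are large.  Simple graphs enter through
coverings: if $\Theta(G)\ne0$, then the online conjecture holds for
every cyclic cover of $G$ of sufficiently large prime degree.

Section~2 relates $\Theta$ to coloring.  Sections~3 and~4 contain the
two halves of the proof of Theorem~\ref{thm:powers}.  Section~5 deduces
the other three theorems and the statement about covers.

\section{The signed count}

Let $n$ be even, and write
\[
 \Pf(X)=\sum_M\varepsilon(M)x^M,
\]
where $M$ runs over the perfect matchings of $K_n$.  Thus
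$\varepsilon(M)$ is the sign of the permutation that lists the pairs of
$M$ one after another, each with its smaller vertex first.

Let $G=\mu$ be $k$-regular, and fix an order of its edges.  Given a
proper coloring $c:E(G)\to\{1,\ldots,k\}$, read the colors at a vertex
$v$ in this order to obtain a permutation $\rho_v(c)$.  Put
\[
 T(G)=\sum_c\prod_v\sgn\rho_v(c),
 \qquad
 \mu!=\prod_{u<v}\mu_{uv}!\,.
\]
The next proposition is the standard sign computation of \cite{EG}, in
the Pfaffian form used for simple graphs in \cite{Jafari}.  We repeat it
to account for parallel edges.

\begin{proposition}[coefficient criterion]\label{prop:bridge}
We have $T(G)=\pm\mu!\,\Theta(G)$.  If this number is nonzero, then
$\AT'(G')\le k$ for every submultigraph $G'$ of $G$.
\end{proposition}

\begin{proof}
Fix a proper coloring $c$ with color classes $M_1,\ldots,M_k$, each a
perfect matching.  List the half-edges by vertex, and at each vertex by
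the edge order.  Rearrange this list in four steps.  Sorting by color at
each vertex has sign $\prod_v\sgn\rho_v(c)$.  Regrouping by color is a
permutation of positions that does not depend on $c$.  Arranging the
block of color $a$ into the pairs of $M_a$ has sign $\varepsilon(M_a)$.
Sorting all these pairs by the edge order is an even permutation.  The
final list does not depend on $c$.  Hence
\[
 \prod_v\sgn\rho_v(c)=\pm\prod_{a=1}^k\varepsilon(M_a),
\]
with the same sign for all $c$.  Each ordered $k$-tuple of perfect
matchings of $K_n$ with sum $\mu$ arises from exactly $\mu!$ colorings.
This proves the identity.

Now consider
\[
 Q_G=\prod_v\ \prod_{\substack{e<e'\\ e,e'\ni v}}(z_e-z_{e'}),
\]
which has degree $(k-1)|E(G)|$.  Put $N(a)=\prod_{b\ne a}(a-b)$ and
$V=\prod_{a<b}(a-b)$, where $1\le a,b\le k$.  Lagrange interpolation in
each variable gives
\[
 \Bigl[\prod_ez_e^{k-1}\Bigr]Q_G
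 =\sum_{c:E(G)\to\{1,\ldots,k\}}\frac{Q_G(c)}{\prod_eN(c(e))}.
 \tag{2.1}
\]
Improper colorings contribute zero.  For a proper coloring the numerator
is $V^n\prod_v\sgn\rho_v(c)$.  The denominator is
$\bigl(\prod_aN(a)\bigr)^{n/2}=\pm V^n$, independently of $c$.  So (2.1)
equals $\pm T(G)$.

The polynomial defining $\AT'(G')$ divides $Q_G$.  If $Q_G$ contains a
monomial with all exponents less than $k$, then so does each of its
divisors.
\end{proof}

To treat irregular multigraphs, substitute $x_{uv}+1$ for $x_{uv}$ in the
Pfaffian, and call the result $F_n$.  A skew-symmetric matrix of even
order with all entries above the diagonal equal to $1$ has Pfaffian $1$.
Therefore
\[
 F_n=\sum_M\pm x^M,                                        \tag{2.2}
\]
where $M$ now runs over all matchings of $K_n$.  The Newton polytope of
$F_n$ is the matching polytope $\mathcal P_n$.

\begin{lemma}[completion]\label{lem:completion}
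If $G=\mu$ is any multigraph on $n$ vertices and $[x^\mu]F_n^k\ne0$, then
$\AT'(G)\le k$.
\end{lemma}

\begin{proof}
We have
\[
 F_n^k=\sum_\lambda\Theta(\lambda)\prod_{u<v}(x_{uv}+1)^{\lambda_{uv}},
\]
summed over the $k$-regular multigraphs $\lambda$.  Hence
$\Theta(\lambda)\ne0$ for some $\lambda$ containing $\mu$, and
Proposition~\ref{prop:bridge} applies.
\end{proof}

For odd $n$, define $F_n$ from $F_{n+1}$ by setting the variables at the
last vertex equal to zero.  Then (2.2) and Lemma~\ref{lem:completion}
remain true.

\section{Nonzero coefficients in every residue class}

We begin the proof of Theorem~\ref{thm:powers}.  The case of a monomial
is trivial.  Otherwise, divide $f$ by the monomial at a vertex of $P$
and choose a basis of $\Lambda$.  We may then assume that
\[
 f\in\Z[x_1^{\pm1},\ldots,x_d^{\pm1}],\qquad d\ge1,
\]
that $0$ is a vertex of $P$, and that $\mathcal A$ generates $\Z^d$.
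Thus $P$ has dimension $d$ and $\Omega_k(f)=kP\cap\Z^d$.  Let $c_0\ne0$
be the constant term of $f$, and put
\[
 a(k,\nu)=[x^\nu]f^k,
 \qquad
 R=\max_{y\in P}\|y\|_\infty .
\]
These conventions remain in force through Section~4.

\subsection{Coefficients near a vertex}

\begin{lemma}[fixed exponents]\label{lem:vertex}
For each $\nu\in\Z^d$ there is a polynomial $h_\nu\in\Q[s]$ such that
\[
 a(k,\nu)=c_0^k\,h_\nu(k)\qquad(k\ge0).                    \tag{3.1}
\]
For every $q\ge1$, each residue class modulo $q\Z^d$ contains a vector
$\nu$ for which $h_\nu$ is not the zero polynomial.
\end{lemma}

\begin{proof}
Write $f=c_0(1+g)$.  Since $0$ is a vertex of $P$, some linear functional
is positive on all exponents of $g$.  Hence $[x^\nu]g^j=0$ for large
$j$, and we can take
\[
 h_\nu(s)=\sum_{j\ge0}\binom sj[x^\nu]g^j .
\]

The set $\mathcal A$ generates the finite group $\Z^d/q\Z^d$.  So a given
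class is represented by a sum $\alpha_0+\cdots+\alpha_{m-1}$ of elements
of $\mathcal A$.  By Dirichlet's theorem, choose a prime
$\ell\equiv1\pmod q$ that exceeds $2R$ and the absolute value of every
coefficient of $f$.  Then
\[
 f^{1+\ell+\cdots+\ell^{m-1}}
 \equiv\prod_{j=0}^{m-1}f(x_1^{\ell^j},\ldots,x_d^{\ell^j})\pmod\ell .
\]
Distinct elements of $\mathcal A$ are distinct modulo $\ell$.  Therefore
$\nu=\sum_j\ell^j\alpha_j$ arises just once in the product on the right.
Its coefficient is a product of nonzero coefficients of $f$, and so is
not divisible by $\ell$.  Thus $h_\nu\ne0$, and $\nu$ lies in the given
class.
\end{proof}

\subsection{Coefficients in the interior}

To move away from the vertex we need one nonzero coefficient in a
prescribed direction.  It is supplied by the following result
\cite{DvdK}.

\begin{theorem}[Duistermaat--van der Kallen]\label{thm:dvdk}
Let $g$ be a complex Laurent polynomial whose Newton polytope contains
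$0$.  Then $g^m$ has a nonzero constant term for some $m\ge1$.
\end{theorem}

\begin{proposition}[no vanishing class]\label{prop:class}
Let $U\subset P$ be a nonempty open subset of $\mathbb R^d$, and let
$q\ge1$.  For all sufficiently large $k$, every residue class modulo
$q\Z^d$ contains a vector $\nu\in kU$ with $a(k,\nu)\ne0$.
\end{proposition}

\begin{proof}
Choose a rational point $y\in U$ and an integer $t\ge1$ with
$ty\in\Z^d$.  Theorem~\ref{thm:dvdk}, applied to $x^{-ty}f^t$, gives
$k_0\ge1$ and $\nu_0=k_0y\in\Z^d$ with
\[
 a(k_0,\nu_0)\ne0 .
\]
Fix $0<\eta<1/(4k_0R)$ so small that the segment from $y$ to
$(1-\eta)y$ lies in $U$.  By Lemma~\ref{lem:vertex}, fix a set $\mathcal R$
of representatives for $\Z^d/q\Z^d$ such that $h_\omega\ne0$ for all
$\omega\in\mathcal R$.  Let $J\ge1$ be a common denominator for the
coefficients of these polynomials.

\emph{Choosing the prime.}  For large $k$, the number
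\[
 Z(k)=J\,c_0\,a(k_0,\nu_0)\prod_{\omega\in\mathcal R}\bigl(Jh_\omega(k)\bigr)
\]
is a nonzero integer of size $k^{O(1)}$.  It therefore has only $O(1)$
prime factors larger than $k/(2k_0)$.  By the prime number theorem, the
number of primes $p$ with
\[
 (1-\eta)k\le pk_0\le k                                    \tag{3.2}
\]
tends to infinity.  Choose one that does not divide $Z(k)$, and put
$k_1=k-pk_0$.  Then $0\le k_1\le\eta k$ and $k_1\equiv k\pmod p$.

\emph{The congruence.}  Given a residue class, choose $\omega\in\mathcal R$
so that $\nu=p\nu_0+\omega$ lies in it.  Since
\[
 f^k\equiv f(x_1^p,\ldots,x_d^p)^{k_0}f^{k_1}\pmod p,
\]
we have
\[
 a(k,\nu)\equiv\sum_{\lambda\in\Z^d}
 a(k_0,\lambda)\,a\bigl(k_1,\omega+p(\nu_0-\lambda)\bigr)\pmod p .
\]
If $\lambda\ne\nu_0$ and $k$ is large, then
\[
 \|\omega+p(\nu_0-\lambda)\|_\infty
 \ge p-\|\omega\|_\infty>\frac{k}{4k_0}>k_1R,
\]
so the corresponding term is zero.  By (3.1),
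\[
 a(k,\nu)\equiv a(k_0,\nu_0)\,c_0^{k_1}h_\omega(k_1)
 \equiv a(k_0,\nu_0)\,c_0^{k_1}h_\omega(k)\not\equiv0\pmod p .
\]
Finally, $\nu/k=(pk_0/k)y+O(1/k)$.  By (3.2) and the choice of $\eta$,
this point lies in $U$ when $k$ is large.
\end{proof}

\section{The density of zeros}

\subsection{Recurrences of bounded order}

Write $e_1,\ldots,e_d$ for the standard basis of $\Z^d$.  The essential
feature of the next lemma is that the order $r$ does not depend on the
step $q$.  Its first half is a dimension count in the manner of Lipshitz
\cite{Lipshitz}.

\begin{lemma}[uniform recurrences]\label{lem:recurrence}
There is an integer $r\ge2$ with the following property.  For every
$1\le i\le d$ and $q\ge1$, there are polynomials
$b_0,\ldots,b_r\in\Q[s,y_1,\ldots,y_d]$, not all zero, such that
\[
 \sum_{j=0}^rb_j(k,\nu)\,a(k,\nu+jqe_i)=0
 \qquad(k\ge0,\ \nu\in\Z^d).                               \tag{4.1}
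\]
\end{lemma}

\begin{proof}
Put $\theta_l=x_l\,\partial/\partial x_l$.  For $0\le j\le r$ and a
multi-index $\beta$ with $|\beta|\le r$, the product rule gives
\[
 \theta^\beta(x_i^{-j}f^k)=f^{k-r}g_{\beta,j}(k;x).
\]
Here $g_{\beta,j}(s;x)$ is a Laurent polynomial in $x$ with coefficients
in $\Z[s]$ and exponents in $rP-je_i$.  Over $\Q(s)$, these polynomials
lie in a space of dimension at most $(2(R+1)r+1)^d$.  There are
$(r+1)\binom{r+d}{d}$ of them.  Fix $r\ge2$ so that the second number is
the larger.

There is then a nontrivial relation
$\sum_{\beta,j}c_{\beta,j}(s)g_{\beta,j}(s;x)=0$ with
$c_{\beta,j}\in\Z[s]$.  Set $s=k$, multiply by $f^{k-r}$, and take the
coefficient of $x^\nu$.  We obtain
\[
 \sum_{j=0}^r\Bigl(\sum_\beta c_{\beta,j}(k)\nu^\beta\Bigr)a(k,\nu+je_i)=0 .
 \tag{4.2}
\]

To change the step, let $K=\Q(s,y_1,\ldots,y_d)$ and consider the skew
polynomial ring $K[\sigma]$ in which $\sigma\,b(s,y)=b(s,y+e_i)\,\sigma$.
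Its elements with polynomial coefficients act on functions of $(k,\nu)$,
with $\sigma$ replacing $\nu$ by $\nu+e_i$.  By (4.2), a nonzero such
operator $\mathcal L$ of degree at most $r$ annihilates $a$.  Division
with remainder shows that $K[\sigma]/K[\sigma]\mathcal L$ has dimension
at most $r$ as a left vector space over $K$.  Hence
\[
 \sum_{j=0}^rb_j\sigma^{jq}=\mathcal B\mathcal L
\]
for some $b_j\in K$, not all zero, and some $\mathcal B\in K[\sigma]$.
Multiply on the left by a common denominator of the $b_j$ and the
coefficients of $\mathcal B$.  Applying both sides to $a$ gives (4.1).
\end{proof}

\subsection{Grids of zeros}

An \emph{$r$-grid of step $q$} is a set
$\nu+q\{0,\ldots,r-1\}^d\subset\Z^d$.  We use the finite form of the
multidimensional Szemer\'edi theorem \cite{FK}.

\begin{theorem}[Furstenberg--Katznelson]\label{thm:fk}
For all $\delta>0$, $d\ge1$ and $r\ge2$, there is an integer $Q$ such
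that every subset of $\{1,\ldots,Q\}^d$ with at least $\delta Q^d$
elements contains an $r$-grid of some step $q$ with $1\le q\le Q$.
\end{theorem}

Fix $0<\delta<1$.  Take $r$ from Lemma~\ref{lem:recurrence} and $Q$ from
Theorem~\ref{thm:fk}.  For each $i\le d$ and $q\le Q$, fix a recurrence
(4.1).  Let $W(s,y)$ be the product, over these recurrences, of the
first and last nonzero coefficients $b_j$.  Let $W_0$ be the homogeneous
part of $W$ of highest degree.  Then $W_0(1,y)$ is a nonzero polynomial
in $y$.  Call a closed axis-parallel cube $B\subset P$ of positive volume
\emph{good} if $W_0(1,y)$ has no zero in $B$.

\begin{lemma}[no grid of zeros]\label{lem:grid}
Let $B$ be a good cube.  For all sufficiently large $k$, the function
$a(k,\cdot)$ does not vanish identically on any $r$-grid of step at most
$Q$ contained in $kB$.
\end{lemma}

\begin{proof}
Uniformly for $\nu$ within distance $rQ$ of $kB$,
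\[
 W(k,\nu)=k^{\deg W}\bigl(W_0(1,\nu/k)+O(1/k)\bigr).
\]
Hence $W(k,\nu)\ne0$ at all these points when $k$ is large.

Suppose that $a(k,\cdot)$ vanishes at $r$ consecutive points of a
progression with difference $qe_i$ inside $kB$, where $q\le Q$.  Let
$\omega\in kB$ be the next point, and let $j$ be the largest index with
$b_j\ne0$ in the corresponding recurrence.  Apply (4.1) at
$\nu=\omega-jqe_i$.  Every term except $b_j(k,\nu)a(k,\omega)$ is zero,
and $b_j(k,\nu)\ne0$.  Thus $a(k,\omega)=0$.  The smallest index with
$b_j\ne0$ gives the same conclusion for the preceding point.  So
$a(k,\cdot)$ vanishes on the whole part of the progression that lies in
$kB$.

Now suppose that it vanishes on $\nu+q\{0,\ldots,r-1\}^d\subset kB$.
Apply the preceding argument in the directions $e_1,\ldots,e_d$ in turn.
Since $kB$ is a product of intervals, we find that $a(k,\cdot)$ vanishes
on all of $kB\cap(\nu+q\Z^d)$.  For large $k$ this contradicts
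Proposition~\ref{prop:class}, applied to the interior of $B$ and to each
of the finitely many steps $q\le Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The zero set of $W_0(1,y)$ is closed and has measure zero.  So there are
finitely many good cubes with disjoint interiors and total volume at
least $(1-\delta)\vol P$.  Apart from $O(k^{d-1})$ points, the lattice
points in their $k$-fold dilates can be partitioned into translates of
$\{1,\ldots,Q\}^d$, each lying in one dilated cube.  When $k$ is large,
Theorem~\ref{thm:fk} and Lemma~\ref{lem:grid} show that each translate
contains fewer than $\delta Q^d$ zeros of $a(k,\cdot)$.  Consequently
$f^k$ has at least
\[
 (1-\delta)^2(\vol P)k^d-O(k^{d-1})
\]
nonzero coefficients.  Since $|\Omega_k(f)|=(\vol P+o(1))k^d$ and
$\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Coloring consequences}

\subsection{Faces of the matching polytope}

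For a nonempty face $\Phi$ of $\mathcal P_n$, let $F_\Phi$ be the sum of
the terms of (2.2) that lie in $\Phi$.  The points of $\Omega_k(F_\Phi)$
are nonnegative integral vectors, so we may regard them as multigraphs.
They include every sum of $k$ matchings from $\Phi$.

\begin{theorem}[faces]\label{thm:faces}
For every nonempty face $\Phi$ of $\mathcal P_n$, the proportion of
multigraphs $G\in\Omega_k(F_\Phi)$ with $\AT'(G)\le k$ tends to $1$ as
$k\to\infty$.  The same holds among the sums of $k$ matchings from
$\Phi$.
\end{theorem}

\begin{proof}
A sum of $k$ points of $\mathcal P_n$ lies in $k\Phi$ only if every
summand lies in $\Phi$.  Hence $[x^\mu]F_n^k=[x^\mu]F_\Phi^k$ for
$\mu\in k\Phi$.  By Theorem~\ref{thm:powers}, this coefficient is nonzero
for all but a vanishing proportion of $\mu\in\Omega_k(F_\Phi)$.  Each
such $\mu$ is a sum of $k$ matchings from $\Phi$, and
Lemma~\ref{lem:completion} gives $\AT'(\mu)\le k$.
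\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $f$ be obtained from $\Pf(X)$ by setting $x_{uv}=0$ for
$uv\notin E(H)$.  The multigraphs under consideration are the sums of
$k$ perfect matchings of $H$.  They lie in $\Omega_k(f)$, they include
every exponent of $f^k$, and they satisfy $\Theta(\mu)=[x^\mu]f^k$.
Apply Theorem~\ref{thm:powers}, Proposition~\ref{prop:bridge} and (1.1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For $n\le3$, any two edges are adjacent and the result is immediate.
Let $n\ge4$ and $D=\binom n2$.  By Edmonds' theorem \cite{Edmonds},
$\mathcal P_n$ is defined by nonnegativity and inequalities
\[
 x(Y)=\sum_{e\in Y}x_e\le b_Y .                            \tag{5.1}
\]
Here either $Y$ is the set of edges at a vertex and $b_Y=1$, or $Y$ is
the set of edges inside a vertex set $U$ of odd size at least $3$ and
$b_Y=(|U|-1)/2$.  Let $\Phi_Y$ be the face on which (5.1) is an equality.

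Every edge outside $Y$ can be added to some matching in $\Phi_Y$.  Any
two adjacent edges of $Y$ can be exchanged for one another in some
matching in $\Phi_Y$.  Hence the differences of these matchings generate
all integral vectors with $x(Y)=0$.  It follows that $\Phi_Y$ has
dimension $D-1$ and that $\Omega_k(F_{\Phi_Y})=k\Phi_Y\cap\Z^D$.  All
multigraphs in this set have $\chi'\ge k$.  By Theorem~\ref{thm:faces},
all but $o(k^{D-1})$ of them have $\AT'=k$.  In particular, the number of
multigraphs with chromatic index $k$ is at least a constant times
$k^{D-1}$.

Now let $G=\mu$ have chromatic index $k$, where $k$ is large.  Then
$\mu\in k\mathcal P_n$.  An optimal fractional edge coloring can be
chosen to use at most $D$ matchings, and rounding its weights upward
gives an ordinary coloring.  Thus $\mu\notin(k-D-1)\mathcal P_n$.  So for
some $Y$ the deficiency
\[
 j_Y=kb_Y-\mu(Y)
\]
is less than $(D+1)n$.  Only $O(k^{D-2})$ multigraphs have two
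deficiencies this small; discard them.  To each remaining multigraph add
$j_Y$ copies of a fixed edge of $Y$.  The result lies in
$k\Phi_Y\cap\Z^D$, and each point of this set arises from $O(1)$
multigraphs.  Since $\AT'$ cannot decrease when edges are added, all but
$o(k^{D-1})$ of the multigraphs with $\chi'=k$ have $\AT'=k$.
\end{proof}

\subsection{Multiples of one multigraph}

\begin{proof}[Proof of Theorem~\ref{thm:multiples}]
Let $G=\mu$ have $n$ vertices, and write its fractional chromatic index
as $k/t$ with positive integers $k$ and $t$.  Then
$t\mu\in k\mathcal P_n$, so the Newton polytope of
\[
 g=x^{-t\mu}F_n^k
\]
contains $0$.  Let $u_j=[x^{jt\mu}]F_n^{jk}$ be the constant term of
$g^j$.  Applying Theorem~\ref{thm:dvdk} to each power of $g$ shows that
infinitely many $u_j$ are nonzero.

The constant terms of the powers of a Laurent polynomial satisfy a
nontrivial linear recurrence with polynomial coefficients, by Lipshitz's
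theorem on diagonals \cite{Lipshitz}.  The leading coefficient is nonzero
for large $j$.  Thus a sufficiently long run of zeros would make all
later terms zero, and the indices $j$ with $u_j\ne0$ have bounded gaps.
For these indices, Lemma~\ref{lem:completion} gives $\AT'(jtG)\le jk$.
Since $jk$ is the fractional chromatic index of $jtG$, equality holds
throughout (1.1).
\end{proof}

\subsection{Simple covers}

Let $\Gamma$ be a finite group.  Assign an element $\gamma_e\in\Gamma$ to
each edge $e$ of $G$.  The associated \emph{$\Gamma$-cover} has vertex
set $V(G)\times\Gamma$.  For each edge $e=uv$ with $u<v$ and each
$h\in\Gamma$, it has an edge joining $(u,h)$ to $(v,h\gamma_e)$.  The
cover is a simple graph whenever parallel edges receive different
elements.

\begin{corollary}[covers]\label{cor:covers}
Let $G=\mu$ be a $k$-regular multigraph of even order with
$\Theta(G)\ne0$, and let $p$ be an odd prime not dividing
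$\mu!\,\Theta(G)$.  If $\Gamma$ is a $p$-group, then every
$\Gamma$-cover $\widetilde G$ of $G$ satisfies
\[
 \chi'(\widetilde G)=\chi'_\ell(\widetilde G)
 =\chi'_{\mathrm P}(\widetilde G)=k .
\]
\end{corollary}

\begin{proof}
Order the edges of $\widetilde G$ according to their images in $G$,
breaking ties arbitrarily.  Left multiplication by $\Gamma$ preserves
the order of the edges at each vertex.  It therefore permutes the proper
$k$-edge-colorings without changing their signs.  The fixed colorings
are exactly those lifted from $G$, and lifting raises the sign to the
odd power $|\Gamma|$.  All other orbits have size divisible by $p$.
Hence $T(\widetilde G)\equiv T(G)\not\equiv0\pmod p$, and
Proposition~\ref{prop:bridge} completes the proof.
\end{proof}

By Theorem~\ref{thm:regular}, the hypothesis $\Theta(G)\ne0$ holds for
almost every regular class $1$ multigraph of a given order.  No condition
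is placed on the elements $\gamma_e$.

\section*{Conclusion}

For each even order, the signed count of one-factorizations is nonzero
for almost every regular multigraph that has a one-factorization.  This
proves the online List Edge-Coloring Conjecture for almost all such
multigraphs, with no condition on the underlying graph or the arithmetic
of the degree.

The count does vanish infinitely often.  Suppose that
$\mu_{1w}=\mu_{2w}$ for all $w>2$.  Interchanging the first two rows and
columns of $X$ gives
\[
 \Theta(\mu)=(-1)^{k+\mu_{12}}\Theta(\mu).
\]
For example, $\Theta(mK_{3,3})=0$ for every odd $m$.  So ``almost all''
cannot be replaced by ``all sufficiently large'' in the statement about
$\Theta$.  These examples are bipartite, and Galvin's theorem colors
them by another method.  Whether the online conjecture holds for all but
finitely many multigraphs of each order is a question our argument
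leaves open.

\end{document}
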